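\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cI}{\mathcal I}
\newcommand{\bc}{\mathbf c}
\newcommand{\leg}[1]{\left(\frac{#1}{\ell}\right)}

\begin{document}

\title{The subnormalizer conjecture for solvable groups at the prime $2$\\ via quadratic twists of Weil representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite solvable group and let $x\in G$ be a $2$-element. The subnormalizer conjecture of Moret\'o and Rizo compares the character values of $G$ at $x$ with those of a local subgroup. For an odd prime $\ell$, let $S_\ell$ be the semidirect product of the Heisenberg group of order $\ell^3$ with a Sylow $2$-subgroup of $\SL_2(\ell)$. We prove the strong forms of the subnormalizer and picky conjectures whenever no $S_\ell$ is a section of $G$. This covers all solvable groups with quaternion-free Sylow $2$-subgroups and all those whose Sylow subgroups of odd order are abelian. Our bijections treat many elements at once, with a single sign for each character, and the groups $S_\ell$ are exactly the obstructions to such bijections.

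For arbitrary solvable groups we prove that the strong conjectures hold modulo $2$. Examples show that the hypothesis cannot be dropped for any $\ell$ and that $2$ cannot be replaced by $4$. The main ingredient is a quadratic character that absorbs the signs of the Weil character.
\end{abstract}

\tableofcontents

\numberwithin{equation}{section}
\section{Introduction}

The values of the irreducible characters of a finite group at its $p$-elements are expected to be governed by $p$-local subgroups. Moret\'o and Rizo have made this expectation precise in the picky conjecture and the more general subnormalizer conjecture, see \cite{Mo1,Mo2}. The work on these conjectures for $p$-solvable groups in \cite{MNR,So} assumes that $p$ is odd. In this paper we treat the prime $2$. We find one obstruction for each odd prime, prove the conjectures for every solvable group that avoids these obstructions, and prove a congruence that holds for all solvable groups.

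To state the results, let $x$ be a $p$-element of a finite group $G$, and set
\[
\Irr^x(G)=\{\chi\in\Irr(G)\mid\chi(x)\ne0\},\qquad
\Sub_G(x)=\bigl\langle g\in G\mid \langle x\rangle\text{ is subnormal in }\langle x,g\rangle\bigr\rangle .
\]
The \emph{subnormalizer conjecture} asks for a bijection $\chi\mapsto\chi^*$ from $\Irr^x(G)$ to $\Irr^x(\Sub_G(x))$ such that $\chi(1)_p=\chi^*(1)_p$ and $\mathbb Q(\chi(x))=\mathbb Q(\chi^*(x))$. Its \emph{strong form} asks for
\begin{equation}\label{eq:strong}
\chi(1)_p=\chi^*(1)_p\qquad\text{and}\qquad\chi(x)=\pm\chi^*(x).
\end{equation}
The element $x$ is \emph{picky} if it lies in a unique Sylow $p$-subgroup $P$. In that case $\Sub_G(x)=N_G(P)$, and the statement is called the \emph{picky conjecture}.

From now on $p=2$. For an odd prime $\ell$, let $R_\ell$ be a Sylow $2$-subgroup of $\SL_2(\ell)$. It is generalized quaternion of order $(\ell^2-1)_2$. It acts on the Heisenberg group of order $\ell^3$, and we put
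\[
S_\ell=\ell^{1+2}_+\rtimes R_\ell .
\]
Our main result, Theorem~\ref{thm:sub}, says that \emph{a bijection satisfying \eqref{eq:strong} exists for every $2$-element of every solvable group that has no section isomorphic to any $S_\ell$.} This applies if the Sylow $2$-subgroups of $G$ have no section $Q_8$, and also if the Sylow subgroups of $G$ of odd order are abelian. Moreover, a single bijection serves all picky elements of a given Sylow subgroup, with a sign that depends only on $\chi$. In its general form this uniform statement characterizes the groups that satisfy our hypothesis, see Theorem~\ref{thm:iff}.

For an arbitrary solvable group, Theorem~\ref{thm:mod2} gives a bijection between the irreducible characters of $G$ and of $\Sub_G(x)$ whose values at $x$ are not divisible by $2$, such that
\begin{equation}\label{eq:mod2}
\chi(1)_2=\chi^*(1)_2\qquad\text{and}\qquad\chi(x)\equiv\chi^*(x)\pmod 2 .
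\end{equation}
Appendix~\ref{app} shows that these results are sharp. For every odd prime $\ell$ it contains a $\{2,\ell\}$-group for which the picky conjecture fails, as does the analogue of \eqref{eq:mod2} modulo $4$.

We briefly describe the proof. Clifford theory reduces the problem to a chief factor $V$ on which a character is fully ramified. The characters of $G$ and of a maximal subgroup $H$ then differ by the Weil character $\omega$ of $\Sp(V)$, and $\omega(y)=\pm1$ at the relevant elements $y$. For odd $p$, this sign is determined by the congruence $\omega(y)\equiv\omega(1)\pmod p$. For $p=2$ it varies with $y$. This matters even for a single $x$, because inducing from an inertia group adds up the values at several conjugates of $x$. In Section~\ref{sec:sign} we show that the sign is a constant times a quadratic character of $H$, unless a $2$-subgroup acts as $R_\ell$ on a nondegenerate plane in $V$. Twisting by this character makes the signs coherent. In Section~\ref{sec:weil} we show that an exceptional plane forces a section $S_\ell$.

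The strong picky conjecture for $p$-solvable groups with $p$ odd is due to Moret\'o, Navarro and Rizo \cite{MNR}, and our passage to inertia groups is of the same kind as theirs. Souza \cite{So} proved the strong subnormalizer conjecture for $p$-solvable groups with $p$ odd when the $p$-length is one, and when the generating set in the definition of $\Sub_G(x)$ is a subgroup. For symmetric groups see \cite{MM}, and for groups of Lie type see \cite{Ma} and the account in \cite{Mo1}. The use of Weil characters at fully ramified sections goes back to Isaacs \cite{Is73}. Correcting a Heisenberg--Weil representation by a quadratic character is an idea of Fintzen, Kaletha and Spice \cite{FKS} in the setting of $p$-adic groups. Our character is defined by a symplectic analogue of Zassenhaus's formula for the spinor norm \cite{Za}, and we analyze it with Roquette's reduction \cite{Ro}. Quaternion groups play a similar exceptional role for endotrivial modules, see \cite{Da,CT}.

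\subsection*{Structure of the paper and guidance for the reader}
Section~\ref{sec:sign} constructs the quadratic character and uses only linear algebra and the structure of $2$-groups. Section~\ref{sec:weil} treats a single chief factor. These two sections do not depend on each other. Section~\ref{sec:main} contains the induction and the application to the conjectures. A reader willing to accept Theorem~\ref{thm:sign} and Propositions~\ref{prop:max} and~\ref{prop:section} can begin there. Appendix~\ref{app} contains the examples.

\subsection*{Notation}
All groups are finite and all characters are complex. We use the notation of \cite{Is76}. In particular, $\Irr(G\mid\varphi)$ is the set of irreducible characters of $G$ that lie over $\varphi$, and $G_\varphi$ is the stabilizer of $\varphi$. A group \emph{involves} $S$ if $S$ is isomorphic to a quotient of one of its subgroups. We write $\bA$ for the ring of algebraic integers. The letter $\ell$ denotes an odd prime, and $\leg{\cdot}$ is the Legendre symbol. A \emph{symplectic space} is a finite-dimensional $\bF_\ell$-vector space with a nondegenerate alternating form $\langle\ ,\ \rangle$.

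\numberwithin{equation}{subsection}
\section{A quadratic character of subgroups of symplectic groups}\label{sec:sign}

In this section we study a sign function on the $2$-elements of a symplectic group and show that, apart from one obstruction, it comes from a linear character (Theorem~\ref{thm:sign}).

Let $W$ be a symplectic space and let $g\in\Sp(W)$ be a $2$-element. Then $W=C_W(g)\perp[W,g]$, and both summands have even dimension. We define
\[
\lambda_W(g)=\leg{\det\bigl((1-g)|_{[W,g]}\bigr)}\in\{\pm1\}.
\]
This function is invariant under conjugation. If $g$ preserves a decomposition $W=W_1\perp W_2$, then $\lambda_W(g)=\lambda_{W_1}(g)\lambda_{W_2}(g)$.

\subsection{Values on cyclic subgroups}

\begin{lemma}\label{lem:values}
Let $W\neq0$ be a symplectic space and write $\lambda=\lambda_W$.
\begin{enumerate}[(1)]
\item If $g^2=1$, then $\lambda(g)=1$.
\item If a $2$-element $g$ is a product of two involutions of $\Sp(W)$ and $1-g$ is invertible, then $\lambda(g)=1$.
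\end{enumerate}
Now let $a\in\Sp(W)$ satisfy $a^{2^{k-1}}=-1$ for some $k\ge2$.
\begin{enumerate}[(1)]\setcounter{enumi}{2}
\item We have $\lambda(a^j)=\lambda(a)^j$ for all $j\geq 0$.
\item If $\ell\equiv\pm1\pmod{2^{k+1}}$, then $\lambda(a)=1$. Otherwise, if $\dim W=2$, then $\lambda(a)=-1$.
\item If $k=2$, then $\lambda(a)=\leg2^{\dim W/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the determinant is an even power of $2$.

Let $u$ be an invertible self-adjoint operator on $W$. Then $(v,w)\mapsto\langle uv,w\rangle$ is alternating. Gram determinants of alternating forms are squares, so $\det u$ is a square. Recall also that elements of $\Sp(W)$ have determinant $1$ and that their adjoints are their inverses. If $g=st$ with involutions $s,t$, then $1-g=s(s-t)$ and $s-t$ is self-adjoint. This proves (2).

For (3), note that $1-a^j$ is invertible whenever $a^j\ne1$. If $j$ is even and $a^j\neq1$, then $-a^j=a^{2m}$ for some $m$, so $1-a^j=a^m(a^m+a^{-m})$. If $j=2m+1$, then $1-a^j=(1-a)a^m(a^{-m}+\dots+a^m)$. In both formulas the last factor is self-adjoint, and (3) follows.

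The eigenvalues of $a$ have order $2^k$ and come in pairs $\{\tau,\tau^{-1}\}$. Writing $-\tau=\eta^2$ with $\eta\in\overline\bF_\ell$ of order $2^{k+1}$, we have
\begin{equation}\label{eq:eta}
(1-\tau)(1-\tau^{-1})=(\eta+\eta^{-1})^2 .
\end{equation}
The element $\eta+\eta^{-1}$ lies in $\bF_\ell$ if and only if $\eta^\ell=\eta^{\pm1}$, that is, $\ell\equiv\pm1\pmod{2^{k+1}}$. This gives (4). If $k=2$, then \eqref{eq:eta} equals $2$, which gives (5).
\end{proof}

\begin{lemma}\label{lem:four}
Write $R_\ell=\langle a,b\rangle$, where $\langle a\rangle$ has index $2$ and $b^2=-1$. For $W=\bF_\ell^2$ we have
\[
\lambda_W(-1)\,\lambda_W(a)\,\lambda_W(b)\,\lambda_W(ab)=-1 .
\]
\end{lemma}
\begin{proof}
Let $2^k$ be the order of $a$. Since $2^{k+1}=(\ell^2-1)_2$, we have $\ell\not\equiv\pm1\pmod{2^{k+1}}$. By Lemma~\ref{lem:values}, the four factors are $1$, $-1$, $\leg2$ and $\leg2$.
\end{proof}

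\subsection{Extension to a linear character}

\begin{definition}
Let $Q$ be a $2$-subgroup of $\Sp(W)$. A \emph{quaternion plane} for $Q$ is a nondegenerate $2$-dimensional subspace $W_0\subseteq W$ whose stabilizer in $Q$ induces a Sylow $2$-subgroup of $\SL(W_0)$.
\end{definition}

\begin{lemma}\label{lem:plane}
Suppose that $W\ne0$ and that $Q\le\Sp(W)$ has no quaternion plane. If $Q$ contains a generalized quaternion group of order $2^n$ whose involution is $-1$, then $\ell\equiv\pm1\pmod{2^n}$.
\end{lemma}
\begin{proof}
Otherwise $2^n\ge(\ell^2-1)_2$, so $Q$ has a subgroup $R\cong R_\ell$ with involution $-1$. The faithful irreducible $\overline\bF_\ell R$-modules are permuted transitively by the automorphisms of $R$, and the natural module of $R_\ell$ is one of them. Hence $W$ is a sum of absolutely irreducible $2$-dimensional $R$-modules, on each of which $R$ induces a Sylow $2$-subgroup of $\SL_2(\ell)$. It suffices to find a nondegenerate irreducible submodule.

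Suppose that all of them are isotropic, and choose two, $W_1$ and $W_2$, that are not orthogonal. Then $W_2\cong W_1^*\cong W_1$. Let $f\colon W_1\to W_2$ be an isomorphism. The form $\beta(v,w)=\langle v,fw\rangle$ on $W_1$ is nonzero and invariant, so it is a multiple of the determinant. Thus $\langle v+fv,w+fw\rangle=2\beta(v,w)$, and the graph of $f$ is nondegenerate. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:sign}
Let $H\le\Sp(W)$ and let $Q$ be a Sylow $2$-subgroup of $H$. If $Q$ has no quaternion plane, then there is a homomorphism $\widetilde\lambda\colon H\to\{\pm1\}$ that agrees with $\lambda_W$ on all $2$-elements of $H$.
\end{theorem}
\begin{proof}
We first show by induction on $\dim W$ that $\lambda=\lambda_W$ is a character of $Q$. The hypothesis passes to a subgroup acting on a nondegenerate invariant subspace. So we may assume that $Q\ne1$ and that $W$ is not an orthogonal sum of two nonzero submodules.

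Suppose that $Q$ has a normal subgroup $F\cong C_2\times C_2$. The eigenspaces of $F$ are mutually orthogonal, and there are at least two because $F$ acts faithfully. The group $Q$ permutes them transitively, and $Q_1=C_Q(F)$ has index at most $2$. Hence $Q_1$ has index $2$, and $W=W_1\perp W_2$, where $Q_1$ preserves the summands and any $u\in Q\smallsetminus Q_1$ swaps them. By induction, $\lambda_1=\lambda_{W_1}$ is a character of $Q_1$. For $g\in Q_1$ we have $\lambda(g)=\lambda_1(g)\lambda_1(u^{-1}gu)$. For $g\notin Q_1$, let $(X-1)^df(X)$ with $f(1)\ne0$ be the characteristic polynomial of $g^2$ on $W_1$. Then $g$ has characteristic polynomial $(X-1)^d(X+1)^df(X^2)$ on $W$. As $d$ is even, we obtain
\[
\lambda(g)=\leg{2^df(1)}=\lambda_1(g^2).
\]
Thus $\lambda$ is the composition of $\lambda_1$ with the transfer from $Q$ to $Q_1$, and so it is a character.

Otherwise $Q$ is cyclic, dihedral, generalized quaternion or semidihedral, by \cite[Theorem~5.4.10]{Go}. Its central involution has orthogonal invariant eigenspaces, so it equals $-1$. If $Q$ is cyclic, we are done by Lemma~\ref{lem:values}(1) and (3). In the other cases let $\langle a\rangle$ be a cyclic subgroup of index $2$ and order $2^k$. We show that $\lambda$ is identically $1$.

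If $Q$ is dihedral, this follows from Lemma~\ref{lem:values}(1) and (2).

If $Q$ is generalized quaternion, then $\ell\equiv\pm1\pmod{2^{k+1}}$ by Lemma~\ref{lem:plane}, and in particular $\leg2=1$. Every element outside $\langle a\rangle$ has square $-1$, so Lemma~\ref{lem:values}(3)--(5) apply.

If $Q$ is semidihedral, then $k\geq3$ and $Q$ contains a generalized quaternion group of order $2^k$. Hence $\ell\equiv\pm1\pmod{2^k}$ and $\leg2=1$. Every element outside $\langle a\rangle$ has square $\pm1$, so $\lambda$ equals $1$ there. Since $a$ is conjugate to $-a^{-1}$, its eigenvalues come in quadruples $\{\pm\tau^{\pm1}\}$. Each quadruple contributes $(1-\tau^2)(1-\tau^{-2})$ to $\det(1-a)$. By \eqref{eq:eta} applied to $\tau^2$, this is a square in $\bF_\ell$. So $\lambda(a)=1$, and Lemma~\ref{lem:values}(3) finishes this case.

Finally, the character $\lambda|_Q$ takes equal values on elements that are conjugate in $H$. By the focal subgroup theorem it is trivial on $Q\cap H'$. Since $Q/(Q\cap H')$ is the Sylow $2$-subgroup of $H/H'$, it extends to a homomorphism $\widetilde\lambda\colon H\to\{\pm1\}$. Every $2$-element of $H$ is conjugate into $Q$, and the theorem follows.
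\end{proof}

\section{The Heisenberg--Weil correspondence}\label{sec:weil}

In this section we compare the characters of a solvable group with those of a maximal subgroup (Proposition~\ref{prop:max}), and we show how a quaternion plane produces a section $S_\ell$ (Proposition~\ref{prop:section}). We use the following standard fact twice, see \cite[Corollary~4.2]{Is84}.

\begin{quote}
\textbf{(R)} Let $G=KH$ with $K\trianglelefteq G$. If $\theta\in\Irr(K)$ is $G$-invariant and $\theta_{K\cap H}$ is irreducible, then restriction is a bijection $\Irr(G\mid\theta)\to\Irr(H\mid\theta_{K\cap H})$.
\end{quote}

\subsection{Heisenberg groups and Weil characters}

For a symplectic space $V$, the \emph{Heisenberg group} $V^\#$ is the set $V\times\bF_\ell$ with product
\[
(v,t)(w,t')=\bigl(v+w,\;t+t'+\tfrac12\langle v,w\rangle\bigr).
\]
The group $\Sp(V)$ acts on the first coordinate, and $S_\ell=(\bF_\ell^2)^\#\rtimes R_\ell$. Over each nontrivial character $\zeta$ of its center, $V^\#$ has a unique irreducible character, of degree $|V|^{1/2}$. It extends to a character $\Omega_\zeta$ of $V^\#\rtimes\Sp(V)$, see \cite[Section~2]{Ge}. The restriction $\omega$ of $\Omega_\zeta$ to $\Sp(V)$ is the \emph{Weil character}. By \cite[Theorem~1A]{Th}, for every $\zeta$ and every $2$-element $y$ with $C_V(y)=0$, we have
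\begin{equation}\label{eq:weil}
\omega(y)=\leg{(-1)^{\dim V/2}\det(1-y)}=\leg{-1}^{\dim V/2}\lambda_V(y).
\end{equation}

\begin{lemma}\label{lem:heis}
Let $L$ be a cyclic central subgroup of $K$ such that $V=K/L$ is a nontrivial elementary abelian $\ell$-group and $Z(K)=L$. Let a group $A$ act on $K$ and centralize $L$. Suppose that $A$ has a normal $\ell'$-subgroup $M$ with $C_V(M)=0$. Then commutators define an $A$-invariant symplectic form on $V$, and there is an $A$-equivariant embedding $V^\#\to K$ that induces the identity on $V$.
\end{lemma}
\begin{proof}
The group $K'\le L$ has order $\ell$, say $K'=\langle c\rangle$. The form is defined by $[u,v]=c^{\langle uL,vL\rangle}$. The operation $u+v=uv[u,v]^{-1/2}$ makes $K$ an abelian group with $A$-action, which is an extension of $V$ by $L$. Its $\ell$-primary part $K_\ell$ decomposes as $C_{K_\ell}(M)\oplus[K_\ell,M]$, and the first summand is $L\cap K_\ell$. So the second summand is the image of an additive $A$-equivariant section $s\colon V\to K$. Then $s(v)s(w)=s(v+w)c^{\langle v,w\rangle/2}$, and $(v,t)\mapsto s(v)c^t$ is the required embedding.
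\end{proof}

\subsection{Passing to a maximal subgroup}\label{subsec:max}

Let $G$ be solvable and let $H$ be a non-normal maximal subgroup of odd index, with core $L$. The primitive group $G/L$ has a unique minimal normal subgroup $V=K/L$, which is an elementary abelian $\ell$-group for an odd prime $\ell$. We have $G=KH$ and $K\cap H=L$, and $H/L\neq1$ acts faithfully and irreducibly on $V$. We fix a minimal normal subgroup $M/L$ of $H/L$. It is an $\ell'$-group with $C_V(M)=0$.

\begin{proposition}\label{prop:max}
Let $\varphi\in\Irr(L)$ be $G$-invariant. Then one of the following holds.
\begin{enumerate}[(1)]
\item There is a subset $\cI\subseteq\Irr(G\mid\varphi)$ that is mapped bijectively onto $\Irr(H\mid\varphi)$ by restriction. The other members of $\Irr(G\mid\varphi)$ vanish at every $y\in H$ with $C_V(y)=0$.
\item There is an $H$-invariant symplectic form on $V$ such that $\varphi$ does not extend to the preimage in $K$ of any nonzero nondegenerate subspace. Moreover, there is a bijection $\chi\mapsto\xi$ from $\Irr(G\mid\varphi)$ to $\Irr(H\mid\varphi)$ with $\chi_H=\omega\xi$, where $\omega$ is a Weil character pulled back along $H\to\Sp(V)$.
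\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\varphi$ extends to $K$. Then $\Irr(K\mid\varphi)$ consists of extensions of $\varphi$, and $\Irr(V)$ permutes them simply transitively. By Glauberman's lemma, $M/L$ fixes exactly one of them, say $\theta$. So $\theta$ is $H$-invariant, and (R) applies to $\cI=\Irr(G\mid\theta)$. An element $y\in H$ with $C_V(y)=0$ fixes no nontrivial character of $V$, and hence no member of $\Irr(K\mid\varphi)$ other than $\theta$. By the Clifford correspondence, the characters outside $\cI$ vanish at $y$. Thus (1) holds.

Now suppose that $\varphi$ does not extend to $K$. This assumption and statement (2) are preserved by isomorphisms of character triples, since these commute with restriction and with multiplication by characters of subgroups of $G/L$. By \cite[Theorem~11.28]{Is76}, we may therefore assume that $L$ is central and $\varphi$ is faithful. Then $K$ is nonabelian, and $Z(K)=L$ by the irreducibility of $V$. Lemma~\ref{lem:heis} provides the form and an $H$-invariant subgroup $E\cong V^\#$ of $K$ with $G=EH$ and $E\cap H=K'$. The preimage of a nonzero nondegenerate subspace has derived subgroup $K'$, so $\varphi$ does not extend to it.

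Let $\zeta=\varphi_{K'}$, and pull $\Omega_\zeta$ back to $E\rtimes H$. By Gallagher's theorem, the irreducible characters of $E\rtimes H$ that lie over the character $\zeta$ of $Z(E)$ are the distinct products $\Omega_\zeta\xi$ with $\xi\in\Irr(H)$. Such a product factors through the multiplication map $E\rtimes H\to G$ if and only if $\xi$ lies over $\zeta$. The resulting character of $G$ lies over $\varphi$ if and only if $\xi$ does. This proves (2).
\end{proof}

\subsection{From a quaternion plane to a section}

We recall some facts about special characters of a solvable group, see \cite{Ga} and \cite[Section~2]{Is84}. A character is \emph{factorable} if it is the product of an $\ell$-special and an $\ell'$-special character. Such a product is irreducible and determines its factors. If $N$ is normal with quotient an $\ell$-group or an $\ell'$-group, then every irreducible character that lies over an invariant factorable character of $N$ is factorable. An $\ell$-special character restricts irreducibly to a Sylow $\ell$-subgroup. An invariant $\ell'$-special character of a normal subgroup of $\ell$-power index extends to the whole group.

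\begin{proposition}\label{prop:section}
Let $L\le K$ be normal subgroups of a solvable group $\Gamma$. Suppose that $K/L\cong C_\ell\times C_\ell$, that $\Gamma/K$ is a $2$-group, and that $\Gamma$ induces a Sylow $2$-subgroup of $\SL_2(\ell)$ on $K/L$. If some $\Gamma$-invariant $\varphi\in\Irr(L)$ does not extend to $K$, then $\Gamma$ involves $S_\ell$.
\end{proposition}
\begin{proof}
We use induction on $|L|$. Each of the first three steps replaces $(\Gamma,K,L,\varphi)$ by a quadruple with the same properties inside a section of $\Gamma$.

\emph{Step 1.} Factoring out $\ker\varphi$, we may assume that $\varphi$ is faithful. Let $N\le L$ be normal in $\Gamma$, and let $\nu$ be an irreducible constituent of $\varphi_N$. Then $\Gamma=L\Gamma_\nu$, and the Clifford correspondent $\varphi_1\in\Irr(L_\nu\mid\nu)$ of $\varphi$ is $\Gamma_\nu$-invariant. An extension of $\varphi_1$ to $K_\nu$ would induce to an extension of $\varphi$. Passing to $(\Gamma_\nu,K_\nu,L_\nu,\varphi_1)$, we may thus assume that every such $\nu$ is $\Gamma$-invariant. In particular, every abelian normal subgroup of $\Gamma$ contained in $L$ is cyclic and central.

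\emph{Step 2.} Going up a chief series of $\Gamma$ through $L$, we find that $\varphi=\varphi_\ell\varphi_{\ell'}$ is factorable. Both factors are $\Gamma$-invariant. Since $\varphi_{\ell'}$ extends to $K$, the factor $\varphi_\ell$ does not. Let $D$ be a Sylow $\ell$-subgroup of $K$, and let $Q$ be a Sylow $2$-subgroup of $N_\Gamma(D)$. Then $K=LD$, and $\Gamma=KQ$ by the Frattini argument. The restriction $\beta$ of $\varphi_\ell$ to $D\cap L$ is irreducible and $DQ$-invariant. By (R), it does not extend to $D$. Passing to $(DQ,D,D\cap L,\beta)$, we may assume that $K$ is an $\ell$-group.

\emph{Step 3.} Put $Z=Z(L)$. Suppose that $Z<L$, and let $A/Z$ be a chief factor of $\Gamma$ with $A\le L$. Then $[A,K]\le Z$, and $Z(A)=Z$ by Step~1. The commutator map $A/Z\to\Hom(A/Z,Z)$ is injective, and hence bijective because $Z$ is cyclic. So every element of $K$ acts on $A$ as an inner automorphism. With $C=C_K(A)$, we obtain central products $K=AC$ and $L=A(C\cap L)$, in which the factors meet in $Z$. Thus $\varphi$ is the product of an irreducible character of $A$ and a $\Gamma$-invariant $\varphi_1\in\Irr(C\cap L)$. An extension of $\varphi_1$ to $C$ would yield an extension of $\varphi$ to $K$. Passing to $(CQ,C,C\cap L,\varphi_1)$, we may assume that $L=Z$.

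\emph{Step 4.} Now $L$ is cyclic and central in $\Gamma$. The group $K$ is nonabelian because $\varphi$ does not extend, and so $Z(K)=L$. By coprime action $C_Q(K/L)=C_Q(K)$, so $R=Q/C_Q(K)$ is isomorphic to $R_\ell$. We apply Lemma~\ref{lem:heis} to $R$, with $M$ generated by its involution. We obtain an $R$-invariant subgroup $E\le K$ with $EQ/C_Q(K)\cong E\rtimes R\cong S_\ell$.
\end{proof}

\section{Character correspondences for solvable groups}\label{sec:main}

In this section we construct the bijections (Theorem~\ref{thm:main}) and deduce the conjectures from them. For the induction we replace $\Sub_G(x)$ by an arbitrary subgroup, and $x$ by a set of elements.

\subsection{Elements with a unique fixed point}

For $H\le G$, let $X(G,H)$ be the set of $2$-elements of $H$ whose only fixed point on $G/H$ is the coset $H$. This set is stable under conjugation by $H$.

\begin{lemma}\label{lem:fix}
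Let $y\in X(G,H)$.
\begin{enumerate}[(1)]
\item The index $|G:H|$ is odd.
\item If $y\in S\le G$, then $y\in X(S,S\cap H)$.
\item If $H\le J\le G$, then $y\in X(J,H)\cap X(G,J)$.
\item Let $G$ act on a set. If $y$ fixes $\alpha$ and some $y'\in X(G,H)$ fixes $g\alpha$, where $g\in G$, then $g\alpha\in H\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because the nontrivial orbits of $\langle y\rangle$ have even length. For (2), consider the $S$-orbit of the coset $H$. For (3), if $y$ fixes $gJ$, then it fixes one of the $|J:H|$ cosets of $H$ in $gJ$, since their number is odd. Hence $gJ=J$.

For (4), put $S=G_\alpha$. By (1) and (2), $S\cap H$ contains a Sylow $2$-subgroup of $S$. The $2$-element $g^{-1}y'g$ lies in $S$, so $(gs)^{-1}y'(gs)\in H$ for some $s\in S$. Then $y'$ fixes $gsH$. Thus $gs\in H$ and $g\alpha=gs\alpha\in H\alpha$.
\end{proof}

\subsection{Reduction to inertia groups}

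\begin{lemma}\label{lem:cliff}
Let $K\trianglelefteq G$ and $K\le H\le G$, and put $X=X(G,H)$. Let $\Theta$ be a set of representatives for the $H$-orbits of those $\theta\in\Irr(K)$ that are fixed by some element of $X$.
\begin{enumerate}[(1)]
\item Distinct members of $\Theta$ are not conjugate in $G$. An irreducible character of $G$ or of $H$ that lies over no member of $\Theta$ vanishes on $X$.
\item For $\theta\in\Theta$, we have $X\cap G_\theta\subseteq X(G_\theta,H_\theta)$ and $|G:G_\theta|_2=|H:H_\theta|_2$.
\item For $\theta\in\Theta$, a character $\psi$ of $G_\theta$ and $y\in X$, we have
\[
\psi^G(y)=(\psi_{H_\theta})^H(y)=\sum_h\psi(h^{-1}yh),
\]
where $h$ runs over representatives of the cosets in $H/H_\theta$ fixed by $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (1) follows from Lemma~\ref{lem:fix}(4), and the second from the Clifford correspondence. Part (2) follows from Lemma~\ref{lem:fix}(1) and (2), which show that $|G:H|$ and $|G_\theta:H_\theta|$ are odd. By Lemma~\ref{lem:fix}(4), every coset in $G/G_\theta$ fixed by $y$ has a representative in $H$. This gives (3).
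\end{proof}

\subsection{Existence of matchings}

Let $e\in\{0,2\}$. In this subsection $\equiv$ denotes congruence modulo $e\bA$, which is equality when $e=0$.

\begin{definition}
Let $L\trianglelefteq G$, $L\le H\le G$, $\varphi\in\Irr(L)$ and $X\subseteq H$. Write $\Irr_e^X(G\mid\varphi)$ for the set of $\chi\in\Irr(G\mid\varphi)$ such that $\chi(y)\not\equiv0$ for some $y\in X$. An \emph{$e$-matching on $X$} for $(G,H,\varphi)$ is a bijection
\[
\Irr_e^X(G\mid\varphi)\longrightarrow\Irr_e^X(H\mid\varphi),\qquad\chi\longmapsto\chi^*,
\]
for which there are signs $\varepsilon_\chi$ such that
\begin{equation}\label{eq:match}
\chi(1)_2=\chi^*(1)_2\qquad\text{and}\qquad\chi(y)\equiv\varepsilon_\chi\chi^*(y)\quad\text{for all }y\in X .
\end{equation}
We omit $\varphi$ when $L=1$.
\end{definition}

A bijection between larger sets of characters that satisfies \eqref{eq:match} restricts to an $e$-matching on $X$. In particular, an $e$-matching on $X$ restricts to one on each subset of $X$.

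\begin{theorem}\label{thm:main}
Let $G$ be solvable, let $L\trianglelefteq G$ and $L\le H\le G$, and let $\varphi\in\Irr(L)$ be $G$-invariant. Let $e=2$, or let $e=0$ and assume that $G$ involves none of the groups $S_\ell$. Then $(G,H,\varphi)$ has an $e$-matching on $X(G,H)$.
\end{theorem}
\begin{proof}
We use induction on $|G:L|$. We may assume that $H<G$ and that $X=X(G,H)$ is not empty. If $J$ is a maximal subgroup containing $H$, then $(J,H,\varphi)$ has an $e$-matching on $X(J,H)$ by induction. By Lemma~\ref{lem:fix}(3), it remains to treat $(G,J,\varphi)$ and to compose. So we assume that $H$ is maximal.

\emph{Case 1: the core $K$ of $H$ is larger than $L$.} Let $\Theta$ be as in Lemma~\ref{lem:cliff}, and let $\theta\in\Theta$ lie over $\varphi$. Since $|G_\theta:K|<|G:L|$, there is an $e$-matching $\psi\mapsto\psi^*$ for $(G_\theta,H_\theta,\theta)$ on $X(G_\theta,H_\theta)$. We send $\psi^G$ to $(\psi^*)^H$. By the Clifford correspondence and Lemma~\ref{lem:cliff}(1), letting $\theta$ vary gives a bijection between a subset of $\Irr(G\mid\varphi)$ and a subset of $\Irr(H\mid\varphi)$. By Lemma~\ref{lem:cliff}, all other characters over $\varphi$ are congruent to $0$ on $X$.

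The $2$-parts of the degrees agree by Lemma~\ref{lem:cliff}(2). For $y\in X$, the elements $h^{-1}yh$ in Lemma~\ref{lem:cliff}(3) lie in $X(G_\theta,H_\theta)$. As $\varepsilon_\psi$ is the same for all of them, we obtain
\[
\psi^G(y)=\sum_h\psi(h^{-1}yh)\equiv\varepsilon_\psi\sum_h\psi^*(h^{-1}yh)=\varepsilon_\psi(\psi^*)^H(y).
\]

\emph{Case 2: the core of $H$ is $L$.} Since $X$ is not empty, $H$ is not normal and has odd index. So we are in the setting of Section~\ref{subsec:max}. The action of $H$ on $G/H$ is its action on $V$, so $C_V(y)=0$ for all $y\in X$. In case (1) of Proposition~\ref{prop:max}, restriction gives the matching.

In case (2), we have $\chi_H=\omega\xi$, where $\omega(1)$ is odd and $\omega(y)=\pm1$ for $y\in X$ by \eqref{eq:weil}. If $e=2$, we take $\chi^*=\xi$.

Let $e=0$, and let $Q$ be a Sylow $2$-subgroup of $H/L\le\Sp(V)$. Suppose that $Q$ has a quaternion plane $V_0$, with stabilizer $Q_0$. Then Proposition~\ref{prop:section} applies to the preimage of $V_0\rtimes Q_0$ in $G$, and so $G$ involves $S_\ell$. This is excluded. Hence Theorem~\ref{thm:sign} provides a linear character $\widetilde\lambda$ of $H/L$. We put $\chi^*=\widetilde\lambda\xi$. Multiplication by $\widetilde\lambda$ permutes $\Irr(H\mid\varphi)$, and \eqref{eq:weil} gives
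\[
\chi(y)=\leg{-1}^{\dim V/2}\chi^*(y)\qquad\text{for all }y\in X.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:iff}
The following are equivalent for a solvable group $G$.
\begin{enumerate}[(a)]
\item $G$ involves none of the groups $S_\ell$.
\item For every section $G_1$ of $G$ and every $H_1\le G_1$, the pair $(G_1,H_1)$ has a $0$-matching on $X(G_1,H_1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} shows that (a) implies (b). Conversely, take $G_1=S_\ell$ and $H_1=Z\times R_\ell$, where $Z$ is the center of the Heisenberg group. Then $X(G_1,H_1)=R_\ell\smallsetminus\{1\}$. With the notation of Lemma~\ref{lem:four}, the product $\chi(-1)\chi(a)\chi(b)\chi(ab)$ does not change when $\chi$ is multiplied by a sign. It equals $-1$ for $\chi=\Omega_\zeta$, by that lemma and \eqref{eq:weil}. It equals $1$ for the linear characters of $H_1$, and $0$ for the nonlinear ones, which vanish at $b$. So there is no $0$-matching.
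\end{proof}

\subsection{Application: The picky and subnormalizer conjectures}

The following lemma is closely related to Malle's description of subnormalizers in \cite{Ma}. We include the short proof.

\begin{lemma}\label{lem:sub}
For a $2$-element $x\in G$, the group $\Sub_G(x)$ is the smallest subgroup $H$ with $x\in X(G,H)$.
\end{lemma}
\begin{proof}
Put $S=\Sub_G(x)$. By definition, $S$ contains $N_G(P)$ for every Sylow $2$-subgroup $P$ containing $x$. Fix such a $P$, and suppose that $x$ fixes $gS$. Then $x\in gsP(gs)^{-1}$ for some $s\in S$. This Sylow subgroup contains $x$, so it lies in $S$ and equals $s'Ps'^{-1}$ for some $s'\in S$. Thus $s'^{-1}gs\in N_G(P)\le S$, and $g\in S$. Hence $x\in X(G,S)$.

Now let $x\in X(G,H)$. If a subgroup has $H$ as its only fixed point on $G/H$, then so does every subgroup in which it is normal. Hence every subgroup in which $\langle x\rangle$ is subnormal lies in $H$, and $S\le H$.
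\end{proof}

\begin{theorem}\label{thm:sub}
Let $G$ be a solvable group that involves none of the groups $S_\ell$.
\begin{enumerate}[(1)]
\item For every $2$-element $x\in G$, there is a bijection $\chi\mapsto\chi^*$ from $\Irr^x(G)$ to $\Irr^x(\Sub_G(x))$ such that $\chi(1)_2=\chi^*(1)_2$ and $\chi(x)=\pm\chi^*(x)$.
\item Let $P$ be a Sylow $2$-subgroup of $G$ and let $\mathcal P$ be the set of picky elements in $P$. There is a bijection $\chi\mapsto\chi^*$ between the irreducible characters of $G$ and of $N_G(P)$ that do not vanish identically on $\mathcal P$, such that $\chi(1)_2=\chi^*(1)_2$ and $\chi|_{\mathcal P}=\pm\chi^*|_{\mathcal P}$.
\end{enumerate}
The hypothesis holds if $P$ does not involve $Q_8$, and also if all Sylow subgroups of $G$ of odd order are abelian.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:main} with $L=1$ and $e=0$. For (1), take $H=\Sub_G(x)$, use Lemma~\ref{lem:sub}, and restrict the matching to $\{x\}$. For (2), take $H=N_G(P)$. The fixed points of a $2$-element on $G/H$ correspond to the Sylow $2$-subgroups containing it, so $X(G,H)=\mathcal P$. The last claim holds because $S_\ell$ contains $Q_8$ and has a nonabelian Sylow $\ell$-subgroup.
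\end{proof}

Part (2) should be compared with the global picky conjecture \cite[Conjecture~2.5]{Mo2}. Taking $e=2$ in the proof of (1) gives the following.

\begin{theorem}\label{thm:mod2}
Let $G$ be any solvable group and let $x\in G$ be a $2$-element. There is a bijection
\[
\{\chi\in\Irr(G)\mid\chi(x)\notin2\bA\}\longrightarrow\{\chi^*\in\Irr(\Sub_G(x))\mid\chi^*(x)\notin2\bA\}
\]
such that $\chi(1)_2=\chi^*(1)_2$ and $\chi(x)-\chi^*(x)\in2\bA$. \qed
\end{theorem}

\appendix
\section{The hypothesis is necessary}\label{app}

In this appendix we show that no prime $\ell$ can be omitted from the hypothesis of Theorem~\ref{thm:sub}, and that Theorem~\ref{thm:mod2} does not hold modulo $4$.

Fix $\ell$. Write $W=\bF_\ell^2$, $R=R_\ell$ and $Z=Z(W^\#)$, and let $T=R/\Phi(R)\cong C_2\times C_2$, written additively. The elements $-1,a,b,ab$ of Lemma~\ref{lem:four} represent the four elements of $T$. We denote them by $x_t$ for $t\in T$. By that lemma and \eqref{eq:weil},
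\[
\prod_{t\in T}\omega(x_t)=-1 .
\]
A function $T\to\{\pm1\}$ is a character up to sign if and only if the product of its values is $1$. For a group $B$ containing $R$, we consider the element $x=(x_t)_{t\in T}$ of the base group of the regular wreath product $B\wr T$.

\subsection{A count in wreath products}

\begin{lemma}\label{lem:wreath}
Let $R\le C\le B$. Let $\cI=\cI_0\sqcup\cI_1\subseteq\Irr(B)$, and let $c\mapsto c^*$ be a bijection from $\cI$ to a subset $\cI^*\subseteq\Irr(C)$. Put $f_c(t)=c^*(x_t)$, and assume the following.
\begin{enumerate}[(i)]
\item We have $c(x_t)=f_c(t)$ for $c\in\cI_0$, and $c(x_t)=\omega(x_t)f_c(t)$ for $c\in\cI_1$.
\item The group $\Irr(T)$ acts on $\cI_1$ in such a way that $f_{\nu c}=\nu f_c$.
\item Each $f_c$ either has a zero or is a character of $T$. The latter holds for $4u$ members of $\cI_1$ and $4v$ members of $\cI_0$.
\end{enumerate}
Put $d=8uv(8u^2+8v^2-3)$. Compare the values at $x$ of the irreducible characters of $B\wr T$ over $\cI^T$ with those of $C\wr T$ over $(\cI^*)^T$. Up to sign, the value $2$ occurs $4d$ more times for $B\wr T$, the value $4$ occurs $d$ fewer times, and every other nonzero value occurs equally often.
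\end{lemma}
\begin{proof}
For $\bc=(c_i)\in\cI^T$, let $I=\{i\mid c_i\in\cI_1\}$, and put
\[
F(t)=\prod_{i\in T}f_{c_i}(t+i),\qquad\sigma(t)=\prod_{i\in I}\omega(x_{t+i}),\qquad
\Sigma=\sum_t\sigma(t)F(t),\qquad\Sigma^*=\sum_tF(t).
\]
Let $S$ be the stabilizer of $\bc$ in $T$. The character $\bc$ of $B^T$ extends to $B^T\rtimes S$. So the orbit of $\bc$ contributes $|S|$ irreducible characters of $B\wr T$, each with value $\Sigma/|S|$ at $x$. In the same way, it contributes $|S|$ characters of $C\wr T$ with value $\Sigma^*/|S|$.

If $|I|\in\{0,4\}$, then $\sigma$ is constant and $\Sigma=\pm\Sigma^*$. For each other $I$, we fix $i_0\in I$ and let $\Irr(T)$ act on the tuples of type $I$ through the entry $c_{i_0}$. The element $\nu$ multiplies $F$ by $\pm\nu$.

\emph{Tuples for which $F$ has a zero.} Changing $\sigma$ at that zero if necessary, we see that $\sigma F=\pm\nu F$ for some $\nu\in\Irr(T)$. So the multisets of values $\pm\Sigma$ and $\pm\Sigma^*$ agree on each $\Irr(T)$-orbit, and hence on the set of all these tuples. If $S\ne0$, then $\sigma$ and $F$ are constant on the cosets of $S$, and $F$ is supported on at most one coset. So $\Sigma=\pm\Sigma^*$ for each such tuple. By subtraction, the multisets also agree on the tuples with $S=0$. These tuples therefore cause no discrepancy.

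For the remaining tuples, $F$ is a character up to sign. Put $w=uv(u^2+v^2)$.

\emph{Remaining tuples with $|I|$ odd.} There are $1024w$ of them, all with $S=0$, and they give $256w$ characters on each side. The values of $\sigma F$ have product $-1$, so $\Sigma=\pm2$. By the action of $\Irr(T)$, we have $\Sigma^*=\pm4$ for a quarter of the tuples and $\Sigma^*=0$ for the rest.

\emph{Remaining tuples with $|I|=2$.} Here $\sigma$ is a nontrivial character up to sign. So $\Sigma$ and $\Sigma^*$ lie in $\{0,\pm4\}$, and each is nonzero for a quarter of the tuples. There are $6\cdot4u\cdot4v=96uv$ tuples with $S\ne0$. They have $|S|=2$ and $F$ constant, so $\Sigma^*=\pm4$ and $\Sigma=0$. They give $96uv$ characters of $C\wr T$ with value $\pm2$. Among the tuples with $S=0$, there are consequently $96uv$ more with $\Sigma\ne0$ than with $\Sigma^*\ne0$. This gives $24uv$ more characters with value $\pm4$ for $B\wr T$.

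In total, the excess for $B\wr T$ is $256w-96uv=4d$ at the value $\pm2$, and $24uv-64w=-d$ at the value $\pm4$.
\end{proof}

\subsection{The examples}

\begin{proposition}\label{prop:examples}
For every odd prime $\ell$, there is a solvable $\{2,\ell\}$-group $G$ with a $2$-element $x$ such that
\[
|\Irr^x(G)|>|\Irr^x(\Sub_G(x))| ,
\]
and such that $G$ has more irreducible characters with value outside $4\bA$ at $x$ than $\Sub_G(x)$ has. One can take $G=S_\ell\wr T$. There is also an example in which $x$ is picky.
\end{proposition}
\begin{proof}
Let $B=S_\ell$ and $C=Z\times R$. Let $\cI_0=\Irr(R)$, inflated to $B$, with $\xi^*=1\times\xi$. Let $\cI_1$ consist of the products $\Omega_\zeta\xi$ with $\zeta\ne1$ and $\xi\in\Irr(R)$, and put $(\Omega_\zeta\xi)^*=\zeta\times\xi$. Then $\cI^*=\Irr(C)$. The other irreducible characters of $B$ lie over nontrivial characters of $W$, so they vanish on $R\smallsetminus\{1\}$. Lemma~\ref{lem:wreath} applies with $u=\ell-1$ and $v=1$.

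The coset space of $C\wr T$ in $G=B\wr T$ is $W^T$, on which $x$ has a single fixed point. The group $C\wr T$ is generated by the Sylow subgroup $R\wr T$ and by $Z^T\le C_G(x)$. So $\Sub_G(x)=C\wr T$ by Lemma~\ref{lem:sub}. The two excesses in the proposition are $3d$ and $4d$, and $d>0$.

For a picky example, let $A$ be the group of subsets of $W$ of even size under symmetric difference. The group $S_\ell$ acts on $A$ through the affine group $W\rtimes R$. As $|W|$ is odd, the parity of intersections identifies $\Irr(A)$ with $A$. No nontrivial $\alpha\in\Irr(A)$ is fixed by $W$. Since $R$ acts freely on $W\smallsetminus\{0\}$, it fixes exactly $2^m-1$ nontrivial $\alpha$, where $m=(\ell^2-1)/|R|$. We now put
\[
B=A\rtimes S_\ell,\qquad C=Z\times(A\rtimes R),\qquad G=(B\wr T)/Z_0,\qquad H=(C\wr T)/Z_0,
\]
where $Z_0$ is the kernel of the product map $Z^T\to Z$. Then $H=Z\times P$, where $P=(A\rtimes R)\wr T$ is a Sylow $2$-subgroup of $G$. Again $x\in X(G,H)$. By Lemma~\ref{lem:sub}, we have $\Sub_G(x)=H=N_G(P)$, and so $x$ is picky. The irreducible characters of $G$ and of $H$ are those of the wreath products that lie over tuples whose entries all lie over the same $\zeta\in\Irr(Z)$.

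Fix $\zeta$, and apply Lemma~\ref{lem:cliff} to $A\le C\le B$. The relevant $\alpha\in\Irr(A)$ are those fixed by $-1\in R$, taken up to $R$-conjugacy. If $\alpha=1$ and $\zeta\ne1$, the characters over them are the products $\Omega_\zeta\xi$. These form $\cI_1$, with $c^*$ as before. If $\zeta=1$, we put $\cI_1=\emptyset$.

In all other cases, let $U$ be the stabilizer of $\alpha$ in $W$. Since $-1$ fixes $\alpha$, the stabilizer of $\alpha$ in $S_\ell$ is $(U\times\bF_\ell)\rtimes R_\alpha$. Either $\dim U\le1$ or $\zeta=1$. So, modulo $\ker\zeta$, this stabilizer has $U$ as a normal subgroup with complement $ZR_\alpha$. Its irreducible characters over $\zeta$ that are nontrivial on $U$ vanish on $R_\alpha\smallsetminus\{1\}$. The others restrict bijectively to $\Irr(Z\times R_\alpha\mid\zeta)$. For these characters $\psi$, we let $c=(\alpha\psi)^B$ belong to $\cI_0$, and we put $c^*=(\alpha\psi_{ZR_\alpha})^C$. By Lemma~\ref{lem:cliff}, $c$ and $c^*$ agree on $R\smallsetminus\{1\}$, and all characters over $\zeta$ outside $\cI$ and $\cI^*$ vanish there.

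The restriction of $c^*$ to $R$ is induced from $R_\alpha$. If $R_\alpha<R$, then it vanishes outside a maximal subgroup of $R$, so $f_c$ has a zero. Thus $f_c$ has no zero exactly when $R_\alpha=R$ and $\psi$ is linear. Lemma~\ref{lem:wreath} now applies with $u=0$ if $\zeta=1$, and with $u=1$ and $v=2^m-1$ if $\zeta\ne1$. The two excesses are therefore $3(\ell-1)d$ and $4(\ell-1)d$, where $d=8v(8v^2+5)>0$.
\end{proof}

For $\ell=3$, the picky example has order $2^{46}\cdot3^9$, the element $x$ has order $4$, and
\[
|\Irr^x(G)|-|\Irr^x(N_G(P))|=624 .
\]

\begin{thebibliography}{MNR}
\bibitem[CT]{CT} J.~F. Carlson and J.~Th\'evenaz, \emph{Torsion endo-trivial modules}, Algebr. Represent. Theory 3 (2000), 303--335.
\bibitem[Da]{Da} E.~C. Dade, \emph{Une extension de la th\'eorie de Hall et Higman}, J. Algebra 20 (1972), 570--609.
\bibitem[FKS]{FKS} J.~Fintzen, T.~Kaletha and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. 172 (2023), 2241--2301.
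\bibitem[Ga]{Ga} D.~Gajendragadkar, \emph{A characteristic class of characters of finite $\pi$-separable groups}, J. Algebra 59 (1979), 237--259.
\bibitem[G\'e]{Ge} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.
\bibitem[Go]{Go} D.~Gorenstein, \emph{Finite groups}, second edition, Chelsea, New York, 1980.
\bibitem[Is73]{Is73} I.~M. Isaacs, \emph{Characters of solvable and symplectic groups}, Amer. J. Math. 95 (1973), 594--635.
\bibitem[Is76]{Is76} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.
\bibitem[Is84]{Is84} I.~M. Isaacs, \emph{Characters of $\pi$-separable groups}, J. Algebra 86 (1984), 98--128.
\bibitem[Ma]{Ma} G.~Malle, \emph{Picky elements, subnormalisers, and character correspondences}, Forum Math. Sigma 13 (2025).
\bibitem[MM]{MM} J.~Mart\'inez Madrid, \emph{The Picky and Subnormalizer Conjectures for symmetric groups}, arXiv:2508.05180.
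\bibitem[Mo1]{Mo1} A.~Moret\'o, \emph{The main problem of block theory: picky elements and subnormalizers}, arXiv:2604.24565.
\bibitem[Mo2]{Mo2} A.~Moret\'o, \emph{Alperin's main problem of block theory}, arXiv:2605.11988.
\bibitem[MNR]{MNR} A.~Moret\'o, G.~Navarro and N.~Rizo, \emph{Character values of $p$-solvable groups on picky elements}, arXiv:2506.11670.
\bibitem[Ro]{Ro} P.~Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. 9 (1958), 241--250.
\bibitem[So]{So} G.~A.~L. Souza, \emph{Subnormalizers and character correspondences in $p$-solvable groups}, arXiv:2605.22669.
\bibitem[Th]{Th} T.~Thomas, \emph{The character of the Weil representation}, J. Lond. Math. Soc. (2) 77 (2008), 221--239.
\bibitem[Za]{Za} H.~Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962), 434--451.
\end{thebibliography}

\end{document}
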